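# Brownian Boost for every Tullock exponent: time-invariant equilibria, equilibria with memory, and a threshold at four-thirds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownian Boost is a stochastic differential game with a Tullock exponent $\rho$ and a reward ratio $\lambda$. For $\rho\le1$, Hammond described its time-invariant equilibria as scaling limits of equilibria of discrete games. We treat the game directly in continuous time, for all $\rho,\lambda>0$ and all strategies adapted to the history of the counter. A pure time-invariant equilibrium exists if and only if $\rho\le1$ and $\lambda=1$. With randomised stakes, we classify the time-invariant equilibria for every $\rho$ and show that they are the limits of their discrete counterparts. Without time-invariance, a pure Nash equilibrium exists if and only if $\rho\le4/3$, whatever the value of $\lambda$. We also determine the set of equilibrium payoffs.

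# Preface

Maxine and Mina spend money to influence the drift of a Brownian counter on the real line. Maxine is paid one if the counter tends to $+\infty$, and Mina is paid $\lambda$ if it tends to $-\infty$. Each bears her own costs.

Hammond [12] introduced this game and interpreted it through discrete approximations. For $\rho\le1$, he found that its time-invariant equilibria are the translates of one explicit profile, and that they require $\lambda=1$. He left three questions open.

- Can the game be formulated and solved in continuous time?
- What happens when $\rho>1$?
- Are there equilibria that are not time-invariant?

We answer all three. The need for equal rewards turns out to come from time-invariance: players who remember the counter's past can sustain an equilibrium however unequal their rewards are. Memory also extends the range of pure equilibria from $\rho\le1$ to $\rho\le4/3$, and no further.

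# 1. Introduction

## 1.1. Brownian Boost: setup

Fix $\rho,\lambda\in(0,\infty)$. Stake rates $a\ge0$ for Maxine and $b\ge0$ for Mina produce the drift
$$r(a,b)=\frac{a^\rho-b^\rho}{a^\rho+b^\rho},\qquad r(0,0)=0 .$$
The rule for zero stakes is that of the discrete games in [12]. A *stake law* is a probability measure $\mu$ on $[0,\infty)$, with mean $\bar\mu\in[0,\infty]$. We write $r(\mu,\nu)$ for the average of $r$ under $\mu\otimes\nu$, and identify numbers with point masses.

Let $X$ be the coordinate process on continuous paths started at zero, with filtration $(\mathcal F_t)$. For a progressively measurable $q$ with $|q|\le1$, let $\mathbb P^q$ be the unique law under which $X_t-\int_0^tq_s\,ds$ is a Brownian motion. By Girsanov's theorem, these laws are all equivalent to Wiener measure on each $\mathcal F_t$. We augment the filtration only by these shared finite-horizon null sets. For processes, "almost everywhere" refers to the product of Lebesgue and Wiener measures.

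A *strategy* is a progressively measurable process of stake laws. It is *pure* if its values are point masses, and *time-invariant* if it is a Borel function of $X_t$. Strategies that are not pure model independent randomisation at each instant.

When Maxine plays $\mu$ and Mina plays $\nu$, we write
$$r_t=r(\mu_t,\nu_t),\qquad \mathbb P=\mathbb P^r,\qquad W_t=X_t-\int_0^tr_s\,ds .$$
With $E_\pm=\{X_t\to\pm\infty\}$, their payoffs are
$$\mathbb P(E_+)-\mathbb E\int_0^\infty\bar\mu_t\,dt\qquad\text{and}\qquad\lambda\,\mathbb P(E_-)-\mathbb E\int_0^\infty\bar\nu_t\,dt .$$
The pair is a (Nash) *equilibrium* if neither player can raise her payoff by switching to any other strategy. It is a *TINE* if, in addition, both strategies are time-invariant. As in the discrete games of [12], players observe the counter but not each other's stakes, so instantaneous feedback does not arise.

## 1.2. Time-invariant equilibria

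For $F,G\in\mathbb R$, let $\mathsf C(F,G)$ be the one-turn contest in which the players choose stake laws and receive
$$F\,r(\mu,\nu)-\bar\mu\qquad\text{and}\qquad-G\,r(\mu,\nu)-\bar\nu .$$
Up to additive constants, this is a Tullock contest with prizes $2F$ and $2G$. A single function describes its outcome.

**Definition 1.1.** Put $\hat\rho=\min\{\rho,2\}$. Let $\ell_*=\infty$ if $\rho\le1$, and $\ell_*=-\hat\rho^{-1}\log(\hat\rho-1)$ otherwise. Let $H:\mathbb R\to(-1,1)$ be the odd function with
$$H(\ell)=\begin{cases}\tanh(\rho\ell/2),&0\le\ell\le\ell_*,\\ 1-(2-2/\hat\rho)\,e^{\ell_*-\ell},&\ell\ge\ell_* .\end{cases}$$
Let $L$ solve $L'=4H'(L)$ with $L(0)=0$, and set
$$R=H\circ L,\qquad f(x)=Z^{-1}\exp\Big\{\tfrac12L(x)-2\int_0^xR(u)\,du\Big\},\qquad g(x)=f(-x),$$
where $Z$ is chosen so that $\int_{\mathbb R}f=1$.

When $\rho>1$, we have $H(\ell_*)=2/\hat\rho-1$ and $H'(\ell_*)=2-2/\hat\rho$. For every $\rho$, the derivative $H'$ is positive, even, Lipschitz and non-increasing on $[0,\infty)$, and
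$$|H|+H'\le1. \tag{1.1}$$
Thus $L$ is an odd increasing bijection of $\mathbb R$. Moreover $f/g=e^L$, and
$$f'=-2\,(H-H')(L)\,f,\qquad g'=-2\,(H+H')(L)\,g. \tag{1.2}$$
In particular, $f'/f\to\mp2$ at $\pm\infty$, so $Z$ is finite. For $\rho\le1$, (1.2) is the ODE pair solved in [12, Theorem 1.15].

**Theorem 1.2.** *Let $\rho,\lambda\in(0,\infty)$.*

1. *If $\lambda\ne1$, there is no TINE.*
2. *If $\lambda=1$, a time-invariant pair is a TINE if and only if, for some $v\in\mathbb R$ and almost every $x$, its stake laws at $x$ form an equilibrium of $\mathsf C(f(x-v),g(x-v))$. Such a pair exists for every $v$. Its drift and mean stakes at $x$ are the values at $x-v$ of*
$$R,\qquad H'(L)f\qquad\text{and}\qquad H'(L)g .$$
3. *A pure TINE exists if and only if $\lambda=1$ and $\rho\le1$.*

Following [12], we call $v$ the *battlefield*. No regularity of stakes or values is assumed. For $1<\rho<2$, play is pure near the battlefield, while further away the trailing player randomises. For $\rho\ge2$, the drift and values do not depend on $\rho$:
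$$R(x)=\frac{4x}{1+4|x|},\qquad f(x)=\tfrac12\big(1+4\max\{x,0\}\big)e^{-2|x|}.$$

## 1.3. Equilibria with memory

Our principal result drops time-invariance. Define the open triangle
$$\Delta=\{(m,n):\ m>0,\ n>0,\ m+n/\lambda<1\}.$$

**Theorem 1.3.** *Let $\rho,\lambda\in(0,\infty)$.*

1. *The set of equilibrium payoff pairs is exactly $\Delta$.*
2. *If $\rho\le4/3$, every point of $\Delta$ is the payoff pair of a pure equilibrium.*
3. *If $\rho>4/3$, there is no pure equilibrium.*

Our non-existence proofs for pure equilibria use only pure deviations. The statements about pure equilibria in both theorems therefore also hold if randomisation is forbidden altogether.

The number $4/3$ arises as follows. In a one-turn contest, the favourite does at least as well as she would under zero stakes only if the contest is sufficiently lopsided. Her opponent will play a pure stake only if it is not too lopsided. These two demands are compatible exactly when $\rho\le4/3$.

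## 1.4. The high-noise limit

The Trail of Lost Pennies $\mathrm{TLP}(\kappa,\rho)$ of [12], with $\kappa\in(0,1)$, is played on $\mathbb Z$. At each turn the players pay stakes $a$ and $b$. The counter steps right with probability $\frac12(1+\kappa\,r(a,b))$, and otherwise left. Rewards on $E_\pm$ are as above, and each player receives a fixed negative amount if neither event occurs.

We let strategies assign a stake law to each counter history. A TINE is a time-invariant pair that is an equilibrium from every starting site. We write $(\mu_i,\nu_i)$ for its stake laws at site $i$.

**Theorem 1.4.** *Let $\rho\in(0,\infty)$.*

1. *For each $\kappa\in(0,1)$, a TINE exists when $\lambda=1$. If $\rho>1$, no TINE is pure, whatever the value of $\lambda$.*
2. *As $\kappa\searrow0$, the existence of a TINE forces $\lambda=1+O(\kappa)$. Every TINE has a translate such that, for $x$ in any compact set and $i=\lfloor x/\kappa\rfloor$,*
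$$\big(r(\mu_i,\nu_i),\ \kappa^{-2}\bar\mu_i,\ \kappa^{-2}\bar\nu_i\big)=\big(R,\ H'(L)f,\ H'(L)g\big)(x)+O(\kappa).$$
*The constants depend only on $\rho$ and the compact set. Under this translate, the process $\kappa X_{\lfloor t/\kappa^2\rfloor}$ with $X_0=\lfloor z/\kappa\rfloor$ converges weakly to the solution of $dY=R(Y)\,dt+dW$ with $Y_0=z$.*

This extends the scaling limit of [12, Theorem 1.18] from $\rho\le1$ to all $\rho$. For fixed $\rho$, it also replaces the bound $\lambda=1+O(\kappa^\eta)$ of [12, Theorem 1.23], in which $\eta\in(0,1)$ is unspecified, by $\lambda=1+O(\kappa)$.

## 1.5. Earlier work, in economics and mathematics

The closest works are Hammond's [11, 12]. Player-funded tug-of-war goes back to Harris and Vickers [13], and the probabilists' version to [19]. Discrete games on finite boards are studied in [6, 15]. Markov equilibria of other Brownian races are studied in [4, 5, 16].

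The one-turn contest is well understood. Its pure equilibria were found by Nti [18]. Its randomised equilibria were found by Baye, Kovenock and de Vries [3], Alcalde and Dahm [2], and Wang [22]. For uniqueness, see Ewerhart [8, 9]. Lemma 2.1 collects known facts, which we prove apart from one existence result of [3].

Our formulation by change of measure is standard; see [10]. Describing equilibria through continuation values is the method of Abreu, Pearce and Stacchetti [1], which Sannikov [21] carried to continuous time. Propositions 2.2 and 2.3 adapt his argument. Here there is no discounting and rewards depend on tail events, so a condition at infinite time must hold under every deviation. Meeting this condition is the main difficulty in Theorem 1.3. The statistical test in Section 4.4 is in the spirit of Radner's review strategies [20].

## 1.6. Structure of the article

Chapter 2 relates equilibria to the one-turn contest. Chapters 3, 4 and 5 prove Theorems 1.2, 1.3 and 1.4 respectively.

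# 2. Some basic tools

## 2.1. The one-turn contest

**Lemma 2.1.**

1. *If $F,G\le0$, the only equilibrium of $\mathsf C(F,G)$ is $(0,0)$. If exactly one of $F,G$ is positive, there is no equilibrium.*

*Now let $F,G>0$ and $\ell=\log(F/G)$.*

2. *A pure equilibrium exists if and only if $\rho\le2$ and $|\ell|\le\ell_*$.*
3. *An equilibrium exists. It may be chosen Borel in $(F,G)$, and pure whenever (2) allows. Every equilibrium satisfies*
$$r(\mu,\nu)=H(\ell),\qquad\bar\mu=H'(\ell)F,\qquad\bar\nu=H'(\ell)G. \tag{2.1}$$

**Proof: (1).** The drift is non-decreasing in $a$, so zero is Maxine's only best reply when $F\le0$. When $F>0$, she has no best reply to a zero stake, because her payoff $F\mu((0,\infty))-\bar\mu$ does not attain its supremum $F$. The same holds for Mina.

**(2).** By the preceding remark, both stakes in a pure equilibrium are positive. Since $r=\tanh(\frac\rho2\log(a/b))$, the first-order conditions read
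$$a=kF,\qquad b=kG,\qquad k=\tfrac\rho2(1-r^2),$$
whence $r=\tanh(\rho\ell/2)$. The payoffs are $F(r-k)$ and $-G(r+k)$, whereas deviating to zero yields $-F$ and $-G$. So we need $|r|+k\le1$, or equivalently $\rho(1+|r|)\le2$. This is the stated condition.

Conversely, suppose that the condition holds. If $\rho\le1$, each payoff is concave in the player's own stake. If $\rho>1$, its derivative rises from $-1$ and then falls back to $-1$, so a critical point that does at least as well as zero is a global maximum. In either case we have an equilibrium, and it satisfies (2.1).

**(3).** For existence, we may by symmetry and (2) suppose that $\rho>1$ and $\ell\ge\ell_*$. Put $F_*=Ge^{\ell_*}$. We claim that $\mathsf C(F_*,G)$ has an equilibrium $(\mu_*,\nu_*)$ that satisfies (2.1), gives Mina the payoff $-G$, and has no atom at zero.

For $\rho\le2$, this is the pure equilibrium just found. For $\rho>2$, we have $F_*=G$, and we use the following result of [3] (see also [2]): *the two-player Tullock contest with exponent $\rho>2$ and equal prizes has a symmetric equilibrium in which each mean stake is half the prize.* Each payoff is then $-G$. There is no atom at zero, since against such an atom a tiny stake would earn more than $-G$. This proves the claim. By scaling, we may take $(\mu_*,\nu_*)$ to be the dilation by $G$ of a fixed pair.

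Let Mina use $\nu_*$ with probability $\pi=F_*/F$, and stake zero otherwise. Both options earn $-G$ against $\mu_*$, so this is a best reply. A stake $a>0$ now earns Maxine $(1-\pi)F+F_*r(a,\nu_*)-a$, and $a=0$ earns at most this expression. So $\mu_*$ remains a best reply. The drift is $1-\pi(1-H(\ell_*))=H(\ell)$. Since $H'(\ell)=\pi H'(\ell_*)$, the mean stakes also agree with (2.1).

It remains to show that all equilibria have the same drift and mean stakes. The means are finite in equilibrium. Dilating $\mu$ by $s>0$ has the same effect on the drift as dilating $\nu$ by $1/s$; call the resulting drift $\phi(s)$. Neither dilation is profitable, so
$$(1-1/s)\,\bar\nu/G\ \le\ \phi(s)-\phi(1)\ \le\ (s-1)\,\bar\mu/F .$$
Letting $s\to1$ from both sides gives $\bar\mu/F=\bar\nu/G$.

Equilibria are the saddle points of $r(\mu,\nu)-\bar\mu/F+\bar\nu/G$, so the contest is strategically zero-sum in the sense of [17]. The drift in any equilibrium therefore equals the saddle value. If $(\mu,\nu)$ and $(\mu',\nu')$ are saddle points, then so is $(\mu,\nu')$. Hence $\bar\mu/F=\bar\nu'/G=\bar\mu'/F$. $\square$

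In an equilibrium of $\mathsf C(F,G)$, put $k=H'(\log(F/G))$ if $F,G>0$, and $k=0$ otherwise. In all cases,
$$\bar\mu=kF,\qquad\bar\nu=kG,\qquad|r|+k\le1 .$$

## 2.2. Continuation values

A *value system* for a strategy pair consists of a continuous adapted process $(M,N)$ in the closed triangle $\bar\Delta$, and progressive, locally square-integrable processes $F,G$, with two properties. First, $(\mu_t,\nu_t)$ is almost everywhere an equilibrium of $\mathsf C(F_t,G_t)$. Second,
$$dM=\bar\mu\,dt+F\,dW,\qquad dN=\bar\nu\,dt-G\,dW. \tag{2.2}$$
Given the first property, (2.2) is equivalent to
$$dM=F\big(dX-(r-k)\,dt\big),\qquad dN=-G\big(dX-(r+k)\,dt\big). \tag{2.3}$$
By equivalence on finite horizons, these identities hold under every $\mathbb P^q$. Below, primes mark the drift, law and Brownian motion that result from a deviation.

**Proposition 2.2.** *Every equilibrium has a value system with the following properties.*

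1. *$(M_t,N_t)\to(\mathbf 1_{E_+},\lambda\mathbf 1_{E_-})$, $\mathbb P$-almost surely.*
2. *If $\mu'$ agrees with $\mu$ before time $t$, then $M_t\ge\mathbb E'\big[\mathbf 1_{E_+}-\int_t^\infty\bar\mu'_s\,ds\,\big|\,\mathcal F_t\big]$. The same holds for Mina.*
3. *The stakes do not both vanish almost everywhere. The payoff pair equals $(M_0,N_0)$ and lies in $\Delta$.*

**Proof.** Staking zero secures a non-negative payoff, so both mean costs are finite. Set
$$M_t=\mathbb E\Big[\mathbf 1_{E_+}-\int_t^\infty\bar\mu_s\,ds\,\Big|\,\mathcal F_t\Big],\qquad N_t=\mathbb E\Big[\lambda\mathbf 1_{E_-}-\int_t^\infty\bar\nu_s\,ds\,\Big|\,\mathcal F_t\Big]. \tag{2.4}$$
Martingale convergence gives (1). The martingale representation property survives a locally equivalent change of measure [14, Theorem III.5.24], so every $\mathbb P$-martingale is a stochastic integral against $W$. This gives continuous versions of $M$ and $N$, and processes $F,G$ satisfying (2.2).

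If (2) failed on an event in $\mathcal F_t$ of positive probability, Maxine would gain by switching to $\mu'$ on that event alone. So (2) holds. Applying it to zero stakes after time $t$ shows that $M,N\ge0$. Since $E_+$ and $E_-$ are disjoint, $M+N/\lambda\le1$.

Next fix a rational $z\ge0$ and an integer $j\ge1$. Put
$$\Gamma_t=\big(F_t\,r(z,\nu_t)-z\big)-\big(F_tr_t-\bar\mu_t\big),\qquad \tau=j\wedge\inf\Big\{t:\int_0^t(F_s^2+\bar\mu_s)\,ds\ge j\Big\}.$$
Let Maxine stake $z$ when $t\le\tau$ and $\Gamma_t>0$, and follow $\mu$ otherwise. The density of $\mathbb P'$ with respect to $\mathbb P$ is $\mathcal F_\tau$-measurable. Her payoff is therefore
$$\mathbb E'\Big[M_\tau-\int_0^\tau\bar\mu'_t\,dt\Big]=M_0+\mathbb E'\int_0^\tau\max\{\Gamma_t,0\}\,dt,$$
by (2.2). This cannot exceed $M_0$, and letting $j\to\infty$ shows that $\Gamma\le0$ almost everywhere. Since $z\mapsto r(z,\nu_t)$ is continuous on $(0,\infty)$, the law $\mu_t$ is almost everywhere a best reply in $\mathsf C(F_t,G_t)$. The same argument applies to Mina, so we have a value system.

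If both stakes vanished almost everywhere, $X$ would be a Brownian motion and Maxine's payoff would be zero. By staking $e^{-t}/2$ she would then earn $1/2$, a contradiction. So the total mean cost is positive, and $M_0+N_0/\lambda<1$.

Finally, (2.3) shows that $M$ is a bounded non-negative martingale under $\mathbb P^{r-k}$. If $M_0=0$, then $M\equiv0$ and $F=0$ almost everywhere. By Lemma 2.1(1), both stakes then vanish, which we have excluded. Thus $M_0>0$, and likewise $N_0>0$. $\square$

## 2.3. Verifying an equilibrium

**Proposition 2.3.** *Suppose that a strategy pair has a value system satisfying the following conditions.*

- **(A)** *Under every $\mathbb P^q$, almost surely: if $E_+$ occurs and $M$ converges, its limit is $1$; and if $E_-$ occurs and $N$ converges, its limit is $\lambda$.*
- **(B)** *Under $\mathbb P$, almost surely: if $(M,N)$ converges, then $E_+\cup E_-$ occurs.*

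*Then the pair is an equilibrium, with payoffs $(M_0,N_0)$.*

**Proof.** Let Maxine play $\mu'$ against $\nu$. We may suppose that her mean cost is finite. The process $S_t=M_t-\int_0^t\bar\mu'_s\,ds$ satisfies
$$dS=F\,dW'+\big[(Fr'-\bar\mu')-(Fr-\bar\mu)\big]\,dt ,$$
and the bracket is non-positive. Also $|S|\le1+\int_0^\infty\bar\mu'_s\,ds$. So $S$ is a uniformly integrable $\mathbb P'$-supermartingale. Hence $M$ converges, and $M_\infty\ge\mathbf 1_{E_+}$ by (A). Maxine's payoff is thus at most $\mathbb E'S_\infty\le M_0$. Similarly, Mina can obtain at most $N_0$.

When nobody deviates, (2.2) and the boundedness of $(M,N)$ show, by localisation, that the mean costs are finite. So $S$ and its counterpart for Mina are uniformly integrable martingales, and $(M,N)$ converges. By (A), (B) and the shape of $\bar\Delta$, the limit is $(\mathbf 1_{E_+},\lambda\mathbf 1_{E_-})$. The payoffs therefore equal $(M_0,N_0)$. $\square$

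# 3. Time-invariant equilibria and the ODE pair

## 3.1. Fixed and moving battlefields

We verify a family of equilibria that contains those of Theorem 1.2. Let $w:\mathbb R\to(0,\infty)$ be smooth, with $w'$ of compact support, and put $c=w'/(2w)$. Define a moving battlefield $V$, and the counter's position $U$ relative to it, by
$$V_t=v+\int_0^tc(X_s-V_s)\,ds,\qquad U_t=X_t-V_t .$$
Since $c$ is Lipschitz, this equation has a unique solution for every path.

**Proposition 3.1.** *Suppose that $\int wf=1$ and $\int wg=\lambda$. Let $u\mapsto(\mu(u),\nu(u))$ be Borel, and for almost every $u$ an equilibrium of $\mathsf C(w(u)f(u),w(u)g(u))$. Then $(\mu(U_t),\nu(U_t))$ is an equilibrium of Brownian Boost.*

**Proof.** Set
$$M=\int_{-\infty}^{U}wf,\qquad N=\int_{U}^{\infty}wg,\qquad F=(wf)(U),\qquad G=(wg)(U).$$
The point $(M,N)$ lies on a curve from $(0,\lambda)$ to $(1,0)$ whose slope $-e^{-L}$ is increasing. So it lies in $\bar\Delta$.

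By the occupation formula, $U$ spends no time in a given Lebesgue-null set. Almost everywhere, then, the stakes form an equilibrium of $\mathsf C(F,G)$, with $r=H(L(U))$ and $k=H'(L(U))$. Itô's formula and (1.2) give
$$dM=F\big(dX-c(U)\,dt\big)+F\big(c(U)-(r-k)\big)\,dt .$$
This is the first equation in (2.3), and the second follows in the same way.

If $M$ or $N$ converges, then $U$ converges in $[-\infty,\infty]$. Under every $\mathbb P^q$, the process $U$ is a Brownian motion with bounded drift, so a finite limit has probability zero. If $U\to\pm\infty$, then $V$ is eventually constant and $E_\pm$ occurs. This proves (A) and (B). $\square$

*Remark.* The ratio $g/f=e^{-L}$ takes every positive value. Concentrating $w$ near a suitable point therefore makes $\int wg/\int wf$ as large or as small as we please. Taking convex combinations and normalising, we find an admissible $w$ for every $\lambda$. For $\rho\le1$ and any rewards, this already gives an explicit pure equilibrium in which both players always stake at positive rates.

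## 3.2. The classification

**Proof of Theorem 1.2.** Proposition 3.1 with $w=1$ shows that the pairs described in (2) are TINE. Lemma 2.1(3) gives their existence, drift and mean stakes.

Conversely, let $(\mu(x),\nu(x))$ be a TINE, for any $\lambda$. The counter is a strong Markov diffusion with bounded Borel drift $r(x)$. Let $m(x)$ and $n(x)$ be the payoffs when it starts from $x$. These are finite, since $x$ is reached from zero with positive probability. The Green function from zero is locally bounded below and the mean costs are finite, so $\bar\mu$ and $\bar\nu$ are locally integrable.

On a bounded interval, let $\tilde m$ solve the linear equation $\frac12\tilde m''+r\tilde m'=\bar\mu$, with the boundary values of $m$ and with $\tilde m'$ absolutely continuous. Let $\tau$ be the exit time from the interval. The Itô–Tanaka formula and the strong Markov property give
$$\tilde m(x)=\mathbb E_x\Big[m(X_\tau)-\int_0^\tau\bar\mu(X_t)\,dt\Big]=m(x).$$
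Arguing likewise for $n$, we see that $\tilde f=m'$ and $\tilde g=-n'$ are locally absolutely continuous. Almost everywhere,
$$\tfrac12\tilde f'+r\tilde f=\bar\mu,\qquad-\tfrac12\tilde g'-r\tilde g=\bar\nu .$$

The processes in (2.4) are $m(X)$ and $n(X)$, so $F=\tilde f(X)$ and $G=\tilde g(X)$. The law of $X_t$ is equivalent to Lebesgue measure for $t>0$. By Proposition 2.2, $(\mu(x),\nu(x))$ is therefore an equilibrium of $\mathsf C(\tilde f(x),\tilde g(x))$ for almost every $x$. Hence
$$\tilde f'=-2(r-k)\tilde f,\qquad\tilde g'=-2(r+k)\tilde g. \tag{3.1}$$

The coefficients in (3.1) are bounded, so each of $\tilde f,\tilde g$ is positive everywhere or nowhere. If either were nowhere positive, Lemma 2.1(1) would force both stakes to vanish, contrary to Proposition 2.2(3). So $\ell=\log(\tilde f/\tilde g)$ is well defined, and (3.1) gives $\ell'=4H'(\ell)$. Since $H'$ is Lipschitz and $L$ is onto, $\ell=L(\cdot-v)$ for some $v$. Comparing (3.1) with (1.2), we obtain
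$$(\tilde f,\tilde g)=C\,(f,g)(\cdot-v)\qquad\text{for some }C>0 .$$

Both payoffs are positive, so both $E_+$ and $E_-$ have positive probability. By Proposition 2.2(1), $(m,n)$ tends to $(1,0)$ at $+\infty$ and to $(0,\lambda)$ at $-\infty$. Therefore $C=\int\tilde f=1$ and $\lambda=\int\tilde g=1$. This proves (1) and (2).

Part (3) follows from Lemma 2.1(2), because $L$ is unbounded and $\ell_*=\infty$ exactly when $\rho\le1$. $\square$

# 4. Equilibria with memory

## 4.1. No pure equilibrium beyond four-thirds

**Proof of Theorem 1.3(3).** Let $\rho>4/3$, and suppose that $(a,b)$ is a pure equilibrium. Put $\theta=\frac12(3-4/\hat\rho)\in(0,\frac12]$. By Lemma 2.1, at almost every instant one of two cases holds:

- $a=b=r=k=0$ and $G\le0$;
- $b=kG>0$, and $\ell=\log(F/G)$ satisfies $|\ell|\le\ell_*$.

The function $H'-H$ decreases on $[0,\infty)$. In the second case, therefore,
$$r+k\ \ge\ (H'-H)(|\ell|)\ \ge\ (H'-H)(\ell_*)=2\theta .$$

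Choose $K$ with $r(K,1)=\theta$, and fix $t$. At times $s\ge t$, let Maxine stake $Kb_s$ if $b_s>0$, and $e^{-s}$ if $b_s=0$. The new drift $r'$ equals $\theta$ or $1$ accordingly, so $\mathbb P'(E_+)=1$. By (2.3),
$$dN=-G\,dW'+G\,(r+k-r')\,ds .$$
In the first case the drift of $N$ is $-G\ge0$. In the second it is at least $\theta G\ge\theta b$. Since $0\le N\le\lambda$, localisation gives
$$\theta\,\mathbb E'\Big[\int_t^\infty b_s\,ds\,\Big|\,\mathcal F_t\Big]\le\lambda-N_t .$$
Proposition 2.2(2) now yields
$$M_t\ \ge\ 1-e^{-t}-K\theta^{-1}(\lambda-N_t).$$

This inequality concerns $\mathcal F_t$, so it holds $\mathbb P$-almost surely. Let $t\to\infty$ through the integers. On $E_-$, the left side tends to zero and the right side to one. Hence $\mathbb P(E_-)=0$, which contradicts $N_0>0$. $\square$

## 4.2. Truces and pushes

We turn to the construction of equilibria. On $[0,\infty)$, the function $H-H'$ increases strictly from a negative value towards one. Let $\ell^\circ>0$ be its root, and put
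$$\sigma=H(\ell^\circ)=H'(\ell^\circ),\qquad\beta=e^{\ell^\circ}>1 .$$
For $1<\rho\le2$, we have $(H-H')(\ell_*)=4/\rho-3$. Thus $\ell^\circ\le\ell_*$ whenever $\rho\le4/3$.

We will prescribe $(F,G)$, let the players use the equilibrium of $\mathsf C(F,G)$ chosen in Lemma 2.1(3), and let the *state* $(M,N)$ evolve by (2.3). Three modes of play suffice.

| Mode | $(F,G)$ | Drift | $dM$ | $dN$ |
|---|---|---|---|---|
| Truce | $F,G\le0$ | $0$ | $F\,dX$ | $-G\,dX$ |
| Left push of intensity $\epsilon>0$ | $(\epsilon,\beta\epsilon)$ | $-\sigma$ | $\epsilon\,(dX+2\sigma\,dt)$ | $-\beta\epsilon\,dX$ |
| Right push of intensity $\epsilon>0$ | $(\beta\epsilon,\epsilon)$ | $\sigma$ | $\beta\epsilon\,dX$ | $-\epsilon\,(dX-2\sigma\,dt)$ |

When $\rho\le4/3$, all three modes are pure.

We assemble them into two procedures. A *campaign* carries the counter to infinity, and is abandoned if the counter strays from its prescribed drift. A *recall* then brings the counter back to the origin. The procedures are defined path by path. In particular, $W=X-\int r\,dt$, with $r$ the prescribed drift, is a function of the path that both players can compute.

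## 4.3. Recalling the counter

**Lemma 4.1.** *From any state in $\Delta$ and any position $X>0$, there is a procedure of truces and left pushes, stopped when $X$ hits zero, with the following properties.*

1. *The state remains in $\Delta$, and the mode changes finitely often in bounded time.*
2. *If the procedure never stops and $X\to+\infty$, then $M$ does not converge.*

**Proof.** Let $(m,n)$ be the initial state, and let $4\beta\alpha$ be its distance from the boundary of $\Delta$. The procedure runs in cycles $i=1,2,\dots$. Cycle $i$ begins at some position $x_i>0$ in a state $(m,n_i)$, where $n_1=n$. It has two steps.

*Step one.* Run a left push of intensity $\epsilon_i=2^{-i}\alpha/x_i$ until $M=m+\alpha$. Let $x_i'$ and $n_i'$ be the values of $X$ and $N$ at that moment, and put $n_{i+1}=\max\{n_i,n_i'\}$.

*Step two.* Run a truce with
$$F=-\frac{\alpha}{x_i'+1},\qquad G=-\frac{n_{i+1}-n_i'}{x_i'+1},$$
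until $X=2x_i'+1$. The state is then $(m,n_{i+1})$.

After time $u$ in step one, write $\xi=\epsilon_i(X-x_i)$. Then
$$M-m=\xi+2\sigma\epsilon_iu\le\alpha,\qquad N-n_i=-\beta\xi .$$
Since $X\ge0$, we have $-2^{-i}\alpha\le\xi\le\alpha$. It follows that step one has bounded duration, and that
$$0\le n_{i+1}-n_i\le2^{-i}\beta\alpha,\qquad0\le n_{i+1}-n_i'\le\beta\alpha .$$
Throughout step one, therefore, $|M-m|\le\alpha$ and $|N-n|\le\beta\alpha$.

In step two, $|X-x_i'|\le x_i'+1$, so $M$ and $N$ move by at most a further $\alpha$ and $\beta\alpha$. Each coordinate thus stays within $2\beta\alpha$ of its initial value, and the state remains in $\Delta$.

The counter rises by at least one in each completed second step. By continuity of paths, cycles cannot accumulate in finite time. If $X\to+\infty$ without hitting zero, then every cycle is completed, so $M$ takes both values $m$ and $m+\alpha$ at arbitrarily late times. $\square$

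This procedure is the recall from a positive position. From a negative position we use its mirror image: replace $X$ by $-X$, exchange $M$ with $N$ and $F$ with $G$, and use right pushes. A recall from the origin ends at once.

## 4.4. Campaigns

Fix $h\ge1$ such that a standard Brownian motion $B$ satisfies $|B_u|<h+u^{2/3}$ for all $u\ge0$ with probability at least $1/2$. A campaign begun at time $t_0$ is *abandoned* at the first time $t$ at which
$$|W_t-W_{t_0}|=h+(t-t_0)^{2/3}.$$
Until then it runs in rounds, each consisting of a lottery followed by a push.

Call $1-M-N/\lambda$ the *gap*. Suppose that a round begins at time $s$ in a state $(m,n)\in\Delta$ with gap $D$. Put $\eta=\frac12\min\{m,n/\lambda,D\}$, and define two points of $\Delta$ with the same gap:
$$Q_+=(1-D-\eta,\ \lambda\eta),\qquad Q_-=(\eta,\ \lambda(1-D-\eta)).$$
Then $(m,n)=pQ_++(1-p)Q_-$ for some $p\in(0,1)$.

*The lottery.* Let $\Phi$ be the standard normal distribution function. For $s\le t<s+1$, let the state be $p_tQ_++(1-p_t)Q_-$, where
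$$p_t=\Phi\bigg(\frac{\Phi^{-1}(p)-(X_t-X_s)}{\sqrt{s+1-t}}\bigg).$$
Itô's formula gives $dp_t=-\gamma_t\,dX_t$ with $\gamma_t>0$. Since $p_t$ is bounded, $\int_s^{s+1}\gamma_t^2\,dt<\infty$ almost surely. The lottery is thus a truce, with
$$F=G/\lambda=-(1-D-2\eta)\gamma<0 .$$
At time $s+1$, the state reaches $Q_+$ or $Q_-$. We say that Maxine or Mina, respectively, is *chosen*. The null event $X_{s+1}-X_s=\Phi^{-1}(p)$ is assigned to Maxine.

*The push.* Let $T$ be the least positive integer with
$$\frac{D}{\sigma T}\Big(h+(s+1+T-t_0)^{2/3}\Big)\le\frac\eta2. \tag{4.1}$$
For time $T$, push right if Maxine was chosen and left if Mina was. Take the constant intensity for which $(F+G/\lambda)\,\sigma T=D/2$.

Suppose that $W$ has changed by $\xi$ after time $u$ in the push. By (2.2), $M$ and $N$ have changed by $F(\sigma u+\xi)$ and $G(\sigma u-\xi)$. Up to abandonment, (4.1) gives $(F+G/\lambda)|\xi|\le\eta/2$. So $M$ and $N/\lambda$ remain at least $\eta/2$, and the gap is within $\eta/2\le D/4$ of $D(1-u/(2T))$. The state therefore remains in $\Delta$, and a completed round multiplies the gap by at most $3/4$.

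**Lemma 4.2.** *Suppose that a campaign is never abandoned.*

1. *If Maxine is chosen infinitely often, then $(1,0)$ is a limit point of the state. Otherwise, $E_-$ occurs.*
2. *If Mina is chosen infinitely often, then $(0,\lambda)$ is a limit point of the state. Otherwise, $E_+$ occurs.*

**Proof.** Along the rounds, $D$ and $\eta$ tend to zero, so $Q_+\to(1,0)$. If Maxine is chosen only finitely often, then the prescribed drift is eventually zero in lotteries and $-\sigma$ in pushes. Each push lasts at least as long as a lottery, and $W_t=o(t)$. Hence $\limsup X_t/t\le-\sigma/2$. This proves (1), and (2) is symmetric. $\square$

## 4.5. Attaining every payoff

**Proof of Theorem 1.3(1,2).** By Proposition 2.2(3), equilibrium payoffs lie in $\Delta$. Conversely, let $(M_0,N_0)$ be any point of $\Delta$. Begin a campaign at time zero. Whenever a campaign is abandoned, run a recall. Whenever a recall ends, begin a new campaign.

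Each abandoned campaign changes $W$ by at least one, so it lasts at least $1/2$ or moves $X$ by at least $1/2$. Campaigns therefore cannot accumulate in finite time. We have thus defined a strategy pair with a value system, and the pair is pure if $\rho\le4/3$. It remains to check the conditions of Proposition 2.3.

Every path is of one of three kinds, and (A) holds for each.

- *Infinitely many recalls end.* Then $X$ visits zero at arbitrarily late times, so neither $E_+$ nor $E_-$ occurs.
- *Some recall never ends.* By symmetry, suppose that it begins from $X>0$. Then $E_-$ does not occur. On $E_+$, the process $M$ does not converge, by Lemma 4.1.
- *Some campaign is never abandoned.* By Lemma 4.2, $\limsup M=1$ on $E_+$, and $\limsup N=\lambda$ on $E_-$.

Under $\mathbb P$, the process $W$ is a Brownian motion. Each recall ends almost surely, because its drift never points away from the origin. Each campaign, given the past, lasts forever with probability at least $1/2$. So almost every path is of the third kind. If the state converges on such a path, Lemma 4.2 shows that one player is chosen only finitely often, and hence that $E_+\cup E_-$ occurs. This is (B). $\square$

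# 5. The high-noise limit for every exponent

## 5.1. The discrete equilibria

**Proof of Theorem 1.4(1).** Consider a TINE of $\mathrm{TLP}(\kappa,\rho)$. Let $m_i,n_i$ be the payoffs from site $i$; comparison with zero stakes shows that they are bounded. Put
$$f_i=\frac{m_{i+1}-m_{i-1}}{2\kappa},\qquad g_i=\frac{n_{i-1}-n_{i+1}}{2\kappa}.$$
If the stake laws at the first turn are changed to $\mu$ and $\nu$, Maxine's payoff from $i$ becomes
$$\tfrac12(m_{i+1}+m_{i-1})+\kappa^2f_i\,r(\mu,\nu)-\bar\mu ,$$
and similarly for Mina. So $(\mu_i,\nu_i)$ is an equilibrium of $\mathsf C(\kappa^2f_i,\kappa^2g_i)$. Write $A_i=r_i-k_i$ and $B_i=r_i+k_i$ for this contest; both lie in $[-1,1]$. Evaluating the payoffs at $(\mu_i,\nu_i)$ and at $(\mu_{i+1},\nu_{i+1})$ gives
$$\begin{aligned}\kappa^{-1}(m_{i+1}-m_i)&=f_i(1-\kappa A_i)=f_{i+1}(1+\kappa A_{i+1}),\\ \kappa^{-1}(n_i-n_{i+1})&=g_i(1-\kappa B_i)=g_{i+1}(1+\kappa B_{i+1}).\end{aligned} \tag{5.1}$$

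Since $\kappa<1$, each of the sequences $f_i,g_i$ is positive everywhere or nowhere. If either were nowhere positive, nobody would stake, and Maxine would gain by offering small summable stakes. So both are positive. Put $\ell_i=\log(f_i/g_i)$. Then $A_i=(H-H')(\ell_i)$ and $B_i=(H+H')(\ell_i)$, and (5.1) gives
$$\ell_{i+1}-\ell_i=\psi(\ell_{i+1})+\psi(-\ell_i),\qquad\psi=\log\frac{1+\kappa(H+H')}{1+\kappa(H-H')}. \tag{5.2}$$

The function $\psi$ is positive, continuous and bounded. Hence $\ell_i$ is increasing and has no finite limit at either end. By Lemma 2.1(2), the TINE is not pure if $\rho>1$.

Moreover, $r_i\to\pm1$ as $i\to\pm\infty$. So the counter escapes almost surely, in each direction with positive probability. As in Proposition 2.2(1), the payoffs from the current site converge to the terminal rewards. Thus $(m_i,n_i)$ runs from $(0,\lambda)$ to $(1,0)$, and
$$\kappa\sum_if_i=1,\qquad\kappa\sum_ig_i=\lambda. \tag{5.3}$$

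To construct a TINE for $\lambda=1$, take $\ell_0=0$. Solve (5.2) successively for $\ell_1,\ell_2,\dots$ by the intermediate value theorem, and put $\ell_{-i}=-\ell_i$. Then (5.2) holds on $\mathbb Z$. Define $f_i>0$ by the recursion in (5.1). This sequence decays geometrically at both ends, so we may normalise it by (5.3). The sequence $g_i=f_{-i}$ satisfies the second recursion, and $\log(f_i/g_i)=\ell_i$. Define $m$ and $n$ by (5.1), with $m_{-\infty}=n_\infty=0$, and let the players use an equilibrium of $\mathsf C(\kappa^2f_i,\kappa^2g_i)$ at site $i$.

Under any deviation by Maxine of finite mean cost, $m_{X_j}$ minus her accumulated mean stakes is a uniformly integrable supermartingale. The limit of $m_{X_j}$ is at least her terminal reward, so she obtains at most $m_{X_0}$. If she does not deviate, the process is a martingale and the counter escapes, so equality holds. The same applies to Mina. $\square$

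## 5.2. Convergence

**Proof of Theorem 1.4(2).** Translate the TINE so that $\ell_0\le0<\ell_1$. Uniformly on $\mathbb R$, we have $\psi=2\kappa H'+O(\kappa^2)$. Since $H'$ is even and Lipschitz, (5.2) gives
$$\ell_{i+1}=\ell_i+4\kappa H'(\ell_i)+O(\kappa^2).$$
The sequence $L(\kappa i)$ satisfies the same relation, and both sequences are $O(\kappa)$ at $i=0,1$. For small $\kappa$, the map $y\mapsto y+4\kappa H'(y)$ is $1$-Lipschitz on $[0,\infty)$, because $H'$ is Lipschitz and non-increasing there. So the errors at most add up. Arguing symmetrically for $i\le0$, we obtain
$$|\ell_i-L(\kappa i)|\le C\kappa(1+\kappa|i|). \tag{5.4}$$

By (5.1), $\log(f_{i+1}/f_i)=-2\kappa(H-H')(\ell_i)+O(\kappa^2)$. Summing this, and using (1.2) and (5.4), gives
$$\Big|\log\frac{f_i}{f_0}-\log\frac{f(\kappa i)}{f(0)}\Big|\le C\kappa(1+\kappa|i|)^2 .$$

By (5.4) and the monotonicity of $\ell_i$, there is an $x_0$, independent of small $\kappa$, such that $\pm A_i\ge1/2$ whenever $\pm\kappa i\ge x_0$. Then (5.1) gives $f_i/f_0\le Ce^{-\kappa|i|}$, and $f(\kappa i)$ obeys the same bound. Since $|e^y-e^z|\le|y-z|\max\{e^y,e^z\}$,
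$$\Big|\frac{f_i}{f_0}-\frac{f(\kappa i)}{f(0)}\Big|\le C\kappa(1+\kappa|i|)^2e^{-\kappa|i|}. \tag{5.5}$$
The same estimate holds for $g$.

As $f'$ is integrable, $\kappa\sum_if(\kappa i)=1+O(\kappa)$, and likewise for $g$. Summing (5.5) and using (5.3), we find that
$$f_0=f(0)\,(1+O(\kappa)),\qquad g_0=\lambda\,g(0)\,(1+O(\kappa)).$$
But $f(0)=g(0)$ and $f_0/g_0=e^{\ell_0}=1+O(\kappa)$. Hence $\lambda=1+O(\kappa)$.

By Lemma 2.1(3), the drift and mean stakes at $i$ are $H(\ell_i)$, $\kappa^2H'(\ell_i)f_i$ and $\kappa^2H'(\ell_i)g_i$. Their asymptotics follow from (5.4) and (5.5).

Finally, the rescaled counter takes steps $\pm\kappa$ at intervals $\kappa^2$. Its mean displacement per unit time converges locally uniformly to the bounded Lipschitz function $R$, and its mean squared displacement per unit time is one. A sequence of Markov chains with these properties converges weakly to the diffusion with generator $\frac12\partial_x^2+R\,\partial_x$, by [7, Corollary 7.4.2]. $\square$

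# Epilogue: Directions

*Dependence on the clock.* Between the strategies of Theorems 1.2 and 1.3 lie those that depend only on $(t,X_t)$. We have not classified equilibria of this kind, and we do not know whether they must all be time-invariant.

*Memory in the discrete games.* Our lotteries and recalls use continuous paths to stop at exact levels. We have not proved a counterpart of Theorem 1.3 for the Trail of Lost Pennies. It would be interesting to know whether the threshold there is also $4/3$.
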